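# The sharp constant in the Maz'ya-type characterization of Hardy weights for $p$-Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Keller and Pinchover proved that the best constant in a Hardy inequality for a $p$-Schrödinger operator on a graph agrees with an isocapacitary constant up to an unspecified factor $C_p$. We determine the optimal factor for every $1<p<\infty$. It is

$$\Lambda_p=\min_{\theta>1}\ \sup_{s\neq0}\ \frac{|1-\theta s|^p-1+p\theta s}{(\theta-1)\,(|1-s|^p-1+ps)}.$$

For $p\ne2$ this is strictly larger than Maz'ya's constant $p^p/(p-1)^{p-1}$. It is asymptotic to $2/(p-1)$ as $p\to1$ and to $2ep$ as $p\to\infty$. The constant is already optimal for the $p$-Laplacian without potential on weighted trees of maximal degree three. It is also the optimal constant in the corresponding theorem of Das and Pinchover on Euclidean domains, where it is attained.

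## 1. Introduction

### 1.1 Setting

Fix $1<p<\infty$ and write $z^{\langle p-1\rangle}=|z|^{p-1}\operatorname{sgn}z$. Let $X$ be a countable set. Let $b:X\times X\to[0,\infty)$ be symmetric with zero diagonal and $\sum_yb(x,y)<\infty$ for all $x$. Local finiteness is not assumed. Let $m:X\to(0,\infty)$ and $c:X\to\mathbb R$. On the space $C_c(X)$ of finitely supported functions, put

$$Q(\varphi)=\frac12\sum_{x,y}b(x,y)|\varphi(x)-\varphi(y)|^p+\sum_xc(x)|\varphi(x)|^p.$$

A function $u:X\to(0,\infty)$ is a *positive supersolution* if, for every $x$,

$$f_u(x):=\sum_yb(x,y)\,(u(x)-u(y))^{\langle p-1\rangle}+c(x)u(x)^{p-1}\ge0,$$

the series being absolutely convergent. If $c=0$ and $f_u=0$, then $u$ is *$p$-harmonic*. For finite $K\subset X$, let

$$\operatorname{Cap}_u(K)=\inf\{Q(\varphi):\varphi\in C_c(X),\ \varphi\ge u1_K\}.$$

For $g:X\to\mathbb R$, let $\|g\|_{\mathcal H}$ and $\|g\|_{\mathcal H,u}$ be the least nonnegative constants such that

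$$\sum_Xm|g||\varphi|^p\le\|g\|_{\mathcal H}\,Q(\varphi),\qquad \sum_Km|g|u^p\le\|g\|_{\mathcal H,u}\operatorname{Cap}_u(K)$$

for all $\varphi\in C_c(X)$ and all finite $K$, respectively. The value is $\infty$ if no such constant exists. For subcritical $Q$ these are the norms of [DKP].

### 1.2 Previously known results

Put

$$\gamma(r)=\frac{r^r}{(r-1)^{r-1}}=\min_{\theta>1}\frac{\theta^r}{\theta-1},\qquad r>1.$$

For the $p$-Laplacian on a Euclidean domain, with no potential and $u=1$, Maz'ya proved that the two norms agree up to the factor $\gamma(p)$, and that this factor is optimal [M, Chapter 2]. For $p=2$, the factor $4$ is valid for general Dirichlet forms [FU], and hence for linear Schrödinger operators by the ground state transform.

Isocapacitary estimates with $u=1$ were obtained on graphs in [MWW, HMW] for $p=2$ and in [HW] for general $p$. See [WW] for manifolds and [CC] for nonlinear Dirichlet forms.

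For general $p$, $c$ and $u$, the best result we know on graphs is the main theorem of Das, Keller and Pinchover [DKP, Theorem 3.1]. It states that

$$\|g\|_{\mathcal H,u}\le\|g\|_{\mathcal H}\le C_p\|g\|_{\mathcal H,u}$$

for some $C_p$ depending only on $p$. Its continuum predecessor is [DP, Theorem 1.2], which was extended to certain Finsler norms in [H].

These proofs pass through a "simplified energy" that is only comparable to $Q$, and they give no value for $C_p$. The dyadic decomposition in [DKP] costs a further factor $4^p$. To our knowledge, the optimal $C_p$ was not known for any $p\neq2$, on graphs or in the continuum.

### 1.3 New results

Define

$$\ell(s)=|1-s|^p-1+ps,\qquad M(\theta)=\sup_{s\in\mathbb R\setminus\{0\}}\frac{\ell(\theta s)}{\ell(s)},\qquad\Lambda_p=\min_{\theta>1}\frac{M(\theta)}{\theta-1}.$$

We show in Section 2 that $M$ is finite and that the minimum exists.

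**Theorem 1.**

(a) *For every graph, potential and positive supersolution $u$ as above, and every $\varphi\in C_c(X)$,*

$$\int_0^\infty\operatorname{Cap}_u(\{|\varphi|\ge\lambda u\})\,d(\lambda^p)\le\Lambda_p\,Q(\varphi).\tag{1}$$

*Consequently, for every $g$,*

$$\|g\|_{\mathcal H,u}\le\|g\|_{\mathcal H}\le\Lambda_p\|g\|_{\mathcal H,u}.\tag{2}$$

(b) *The constant $\Lambda_p$ cannot be decreased in (1) or in (2). This remains true if one considers only weighted trees of maximal degree three, with $c=0$ and $u$ $p$-harmonic.*

**Theorem 2.** *We have $\Lambda_2=4$, and $\Lambda_p>\max\{4,\gamma(p)\}$ for $p\ne2$. Moreover,*

$$\frac{2p}{p-1}\le\Lambda_p\le\frac4{p-1}\quad(1<p\le2),\qquad\qquad\Lambda_p\le\gamma(2p-2)<2e(p-1)\quad(p\ge2),$$

*and*

$$\lim_{p\downarrow1}(p-1)\Lambda_p=2,\qquad\lim_{p\to\infty}\frac{\Lambda_p}{p}=2e.$$

Thus Maz'ya's constant is valid for general $u$ only when $p=2$. It is too small by an unbounded factor as $p\to1$, and asymptotically by a factor $2$ as $p\to\infty$.

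Theorem 7 shows that $\Lambda_p$ is also the optimal constant in [DP, Theorem 1.2]. Corollary 8 extends the characterization in [DKP] from $\ell^p$ to $\ell^q$ for all $0<q<\infty$.

We work with the exact Picone remainder [AH], in its nonlocal form [FS, F], and use the standard device of replacing edges by intervals. Truncation proofs of capacitary inequalities go back to Maz'ya. We use the truncations $\min\{(z/\lambda)^\theta,1\}$, whose cost can be integrated exactly in $\lambda$. A saddle point argument then shows that nothing has been lost.

## 2. A saddle point

The function $\ell$ is $C^1$ and strictly convex, with $\ell(0)=\ell'(0)=0$. Its derivative

$$\ell'(s)=p\big((s-1)^{\langle p-1\rangle}+1\big)$$

is locally absolutely continuous, and $\ell''(s)=p(p-1)|s-1|^{p-2}$ for $s\ne1$.

We have $\ell(s)\sim\binom p2s^2$ as $s\to0$ and $\ell(s)\sim|s|^p$ as $|s|\to\infty$. Therefore

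$$\Phi(\theta,s)=\ell(\theta s)/\ell(s)$$

extends continuously to $(1,\infty)\times(\mathbb R\cup\{\infty\})$, with $\Phi(\theta,0)=\theta^2$ and $\Phi(\theta,\infty)=\theta^p$. By compactness of $\mathbb R\cup\{\infty\}$, the function $M$ is finite and continuous, and $M(\theta)\ge\max\{\theta^2,\theta^p\}$.

It follows that $M(\theta)/(\theta-1)\to\infty$ at both ends of $(1,\infty)$. We fix a minimizer $\theta_*$.

**Lemma 3.** *Let $p\ne2$ and $\theta>1$. Then $M(\theta)>\max\{\theta^2,\theta^p\}$. The function $\Phi(\theta,\cdot)$ has exactly one maximizer $s(\theta)$. It lies in $(1/\theta,\infty)$ and depends continuously on $\theta$.*

*Proof.* Taylor expansion at $s=0$ gives

$$\Phi(\theta,s)=\theta^2\Big(1-\tfrac{p-2}3(\theta-1)s+O(s^2)\Big).$$

Hence $M(\theta)>\theta^2$, which proves the first assertion for $p<2$. If $p>2$, then $\ell(s)=s^p(1-p/s+o(1/s))$ as $s\to+\infty$. Thus

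$$\Phi(\theta,s)=\theta^p\big(1+p(1-1/\theta)/s+o(1/s)\big),$$

and $M(\theta)>\theta^p$.

The maximizers are therefore exactly the nonzero real zeros of

$$G(s)=\ell(\theta s)-M(\theta)\ell(s)\le0,$$

and at least one exists. For $s\ne1,1/\theta$,

$$G''(s)=p(p-1)\big(\theta^p|s-1/\theta|^{p-2}-M(\theta)|s-1|^{p-2}\big).$$

Put $k=(M(\theta)/\theta^p)^{1/|p-2|}>1$. The condition $G''(s)>0$ reads

$$|s-1/\theta|>k|s-1|\quad\text{if }p>2,\qquad |s-1|>k|s-1/\theta|\quad\text{if }p<2.$$

In either case it defines a bounded interval $(s_-,s_+)$ containing $1$ or $1/\theta$. In particular $s_+>1/\theta$. The function $G$ is strictly convex on $[s_-,s_+]$, and strictly concave on each of $(-\infty,s_-]$ and $[s_+,\infty)$.

Every zero of $G$ is a global maximum point. So no zero lies in $(s_-,s_+)$, and each of the two half-lines contains at most one. Since $G(0)=0$ and $0<s_+$, the zero in the left half-line is $0$. The maximizer is therefore unique and lies in $[s_+,\infty)$.

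Continuity of $s(\theta)$ follows from uniqueness, the joint continuity of $\Phi$, and compactness. ∎

**Proposition 4.** *There are $s_*>1/p$ and $\kappa>0$ such that*

$$\ell(t)\ge\kappa(t-s_*)\quad\text{for all }t\in\mathbb R,\qquad\text{and}\qquad\Lambda_p=\frac{\kappa s_*}{\ell(s_*)}.\tag{3}$$

*Proof.* If $p=2$, then $\ell(s)=s^2$ and $\Lambda_2=4$. Take $s_*=1$ and $\kappa=4$.

Let $p\ne2$ and $s_*=s(\theta_*)$. The function $F(\theta,s)=\Phi(\theta,s)/(\theta-1)$ is $C^1$ on $(1,\infty)\times(0,\infty)$. For every $\theta>1$,

$$F(\theta,s(\theta))\ge\Lambda_p\ge F(\theta_*,s(\theta)).$$

By the mean value theorem, $(\theta-\theta_*)\,\partial_\theta F(\tilde\theta,s(\theta))\ge0$ for some $\tilde\theta$ between $\theta$ and $\theta_*$. Letting $\theta\to\theta_*$ from both sides gives $\partial_\theta F(\theta_*,s_*)=0$.

With $t_*=\theta_*s_*$ and $\kappa=\ell'(t_*)>0$, this says

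$$\ell(t_*)=\kappa(t_*-s_*).$$

So $t\mapsto\kappa(t-s_*)$ is the tangent to the convex function $\ell$ at $t_*$, which gives the inequality in (3). Also

$$\Lambda_p=\frac{\ell(t_*)}{(\theta_*-1)\ell(s_*)}=\frac{\kappa s_*}{\ell(s_*)}.$$

Finally, $z=t_*-1$ is positive by Lemma 3, and

$$\kappa s_*=t_*\ell'(t_*)-\ell(t_*)=(p-1)z^p+pz^{p-1}+1>z^{p-1}+1=\kappa/p.$$

Hence $s_*>1/p$. ∎

## 3. Proof of Theorem 1(a)

### 3.1 Power truncations

For $a,h\in\mathbb R$, let

$$D(a,h)=|a+h|^p-|a|^p-p\,a^{\langle p-1\rangle}h\ge0.$$

This function is $p$-homogeneous, and $D(a,0)=0$. We have $D(a,h)=|a|^p\ell(-h/a)$ for $a\ne0$, and $D(0,h)=|h|^p$. Since $M(\theta)\ge\theta^p$, it follows that

$$D(a,\theta h)\le M(\theta)D(a,h)\qquad(a,h\in\mathbb R,\ \theta>1).\tag{4}$$

For $\theta>1$, $\lambda>0$ and $z\ge0$, put

$$T_\lambda(z)=\min\{(z/\lambda)^\theta,1\},$$

with the convention $T_\lambda'(\lambda)=0$.

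Fix $z>0$. If $\lambda\le z$, then $T_\lambda(z)=1$ and $T'_\lambda(z)=0$. If $\lambda>z$, then $T_\lambda(z)=k_\lambda z$ and $T_\lambda'(z)=k_\lambda\theta$, where $k_\lambda=z^{\theta-1}\lambda^{-\theta}$. Moreover,

$$\int_z^\infty k_\lambda^p\,d(\lambda^p)=\frac1{\theta-1}.$$

By homogeneity,

$$\int_0^\infty D\big(aT_\lambda(z),hT'_\lambda(z)\big)\,d(\lambda^p)=\frac{D(az,\theta h)}{\theta-1},\qquad\int_0^\infty T_\lambda(z)^p\,d(\lambda^p)=\frac{\theta z^p}{\theta-1}.\tag{5}$$

For $z=0$ both integrals vanish.

From now on take $\theta=\theta_*$ in $T_\lambda$. By (4), (5) and $\theta\le M(\theta)$, for all $z\ge0$ and $a,h\in\mathbb R$,

$$\int_0^\infty D\big(aT_\lambda(z),hT'_\lambda(z)\big)\,d(\lambda^p)\le\Lambda_pD(az,h),\qquad\int_0^\infty T_\lambda(z)^p\,d(\lambda^p)\le\Lambda_pz^p.\tag{6}$$

### 3.2 A single edge

For $\alpha,\beta>0$ and $\sigma,\tau\ge0$, define

$$R_{\alpha,\beta}(\sigma,\tau)=|\beta\tau-\alpha\sigma|^p-(\beta-\alpha)^{\langle p-1\rangle}(\beta\tau^p-\alpha\sigma^p).$$

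This is $p$-homogeneous in $(\alpha,\beta)$ and in $(\sigma,\tau)$, and it vanishes when $\sigma=\tau$.

**Lemma 5.** *Let $U(t)=\alpha+(\beta-\alpha)t$. Then*

$$R_{\alpha,\beta}(\sigma,\tau)=\min_\Psi\int_0^1D(U'\Psi,U\Psi')\,dt,$$

*where the minimum is over Lipschitz $\Psi\ge0$ with $\Psi(0)=\sigma$ and $\Psi(1)=\tau$. In particular $R_{\alpha,\beta}\ge0$.*

*Proof.* Almost everywhere,

$$D(U'\Psi,U\Psi')=|(U\Psi)'|^p-(\beta-\alpha)^{\langle p-1\rangle}(U\Psi^p)'.$$

Integrate over $[0,1]$. Jensen's inequality gives $\int_0^1|(U\Psi)'|^p\,dt\ge|\beta\tau-\alpha\sigma|^p$. Equality holds for $\Psi(t)=((1-t)\alpha\sigma+t\beta\tau)/U(t)$. ∎

**Lemma 6.** *For all $\alpha,\beta>0$ and $\sigma,\tau\ge0$,*

$$\int_0^\infty R_{\alpha,\beta}\big(T_\lambda(\sigma),T_\lambda(\tau)\big)\,d(\lambda^p)\le\Lambda_pR_{\alpha,\beta}(\sigma,\tau).$$

*Proof.* Let $\Psi$ be the minimizer in Lemma 5. Then $T_\lambda\circ\Psi$ is admissible for the boundary values $T_\lambda(\sigma)$ and $T_\lambda(\tau)$. Therefore

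$$R_{\alpha,\beta}\big(T_\lambda(\sigma),T_\lambda(\tau)\big)\le\int_0^1D\big(U'\,T_\lambda(\Psi),\,U\Psi'\,T_\lambda'(\Psi)\big)\,dt.$$

Integrate in $\lambda$, use Tonelli's theorem, and apply (6) with $z=\Psi(t)$, $a=U'$ and $h=U(t)\Psi'(t)$. The result is at most

$$\Lambda_p\int_0^1D(U'\Psi,U\Psi')\,dt=\Lambda_pR_{\alpha,\beta}(\sigma,\tau).\qquad∎$$

### 3.3 Summation over the edges

For $0\le\psi\in C_c(X)$ we have the ground state representation

$$Q(u\psi)=\frac12\sum_{x,y}b(x,y)R_{u(x),u(y)}\big(\psi(x),\psi(y)\big)+\sum_xu(x)f_u(x)\psi(x)^p.\tag{7}$$

Indeed, put $\eta=u\psi^p$. By symmetry of $b$,

$$\frac12\sum_{x,y}b(x,y)(u(y)-u(x))^{\langle p-1\rangle}(\eta(y)-\eta(x))=\sum_x\eta(x)\big(f_u(x)-c(x)u(x)^{p-1}\big).$$

The sums converge absolutely because $\eta$ has finite support. Inserting the definition of $R$ gives (7). All terms in (7) are nonnegative.

Let $\varphi\in C_c(X)$ and $\psi=|\varphi|/u$. The function $uT_\lambda(\psi)$ is nonnegative, has finite support, and equals $u$ on $\{\psi\ge\lambda\}$. Apply (7) to it. Lemma 6 for the edge terms and the second inequality in (6) for the vertex terms give

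$$\int_0^\infty\operatorname{Cap}_u(\{\psi\ge\lambda\})\,d(\lambda^p)\le\int_0^\infty Q(uT_\lambda(\psi))\,d(\lambda^p)\le\Lambda_pQ(|\varphi|)\le\Lambda_pQ(\varphi).$$

This is (1).

Let $\mu$ be the measure $m|g|u^p$. If $\|g\|_{\mathcal H,u}<\infty$, then

$$\sum_Xm|g||\varphi|^p=\int_0^\infty\mu(\{\psi\ge\lambda\})\,d(\lambda^p)\le\Lambda_p\|g\|_{\mathcal H,u}\,Q(\varphi).$$

This proves the second inequality in (2). If $\|g\|_{\mathcal H}<\infty$ and $\varphi\ge u1_K$, then $\mu(K)\le\|g\|_{\mathcal H}Q(\varphi)$. Taking the infimum over $\varphi$ proves the first. ∎

*Remark.* If $u$ is constant, only $a=0$ occurs in (5). The choice $\theta=p/(p-1)$ then recovers Maz'ya's constant $\gamma(p)$ in (1) and (2), on every graph with $c\ge0$.

## 4. Proof of Theorem 1(b)

Inequality (2) was deduced from (1) with the same constant, so it suffices to treat (2). Write $s=s_*$, and let $\kappa$ be as in Proposition 4.

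### 4.1 A one-dimensional lower bound

By (3),

$$D(a,h)\ge-\kappa(a^{p-1}h+sa^p)\qquad(a\ge0,\ h\in\mathbb R).$$

So for absolutely continuous $\Psi\ge0$ on $[r_0,r_1]\subset(0,\infty)$, we have almost everywhere

$$r^{ps-1}D(\Psi,r\Psi')\ge-\frac\kappa p\,(r^{ps}\Psi^p)'.$$

Integrating,

$$\int_{r_0}^{r_1}r^{ps-1}D(\Psi,r\Psi')\,dr\ge\frac\kappa p\big(r_0^{ps}\Psi(r_0)^p-r_1^{ps}\Psi(r_1)^p\big).\tag{8}$$

Let $\beta>1$. Substituting $r=U(t)$ in Lemma 5 gives

$$R_{1,\beta}(\sigma,\tau)=(\beta-1)^{p-1}\int_1^\beta D(\Psi,r\Psi')\,dr$$

for a Lipschitz function $\Psi\ge0$ with $\Psi(1)=\sigma$ and $\Psi(\beta)=\tau$. Since $D\ge0$ and $(r/\beta)^{ps-1}\le1$ on $[1,\beta]$, inequality (8) yields

$$R_{1,\beta}(\sigma,\tau)\ge\delta_\beta\,(\sigma^p-\beta^{ps}\tau^p),\qquad\delta_\beta:=\frac\kappa p(\beta-1)^{p-1}\beta^{1-ps}.\tag{9}$$

### 4.2 The tree

Let $X=\mathbb Z\times\{0,1,2,\dots\}$ be the comb with *spine edges* $(n,0)\sim(n+1,0)$ and *tooth edges* $(n,j)\sim(n,j+1)$. It is a tree of maximal degree three. Set $m=1$, $c=0$, and

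$$u(n,j)=\beta^n2^{-j}.$$

Put $J_n=(\beta-1)^{p-1}\beta^{(ps-1)n}$. Since $ps>1$, the numbers $I_n=J_n-J_{n-1}$ are positive. Define

$$b\big((n,0),(n+1,0)\big)=\beta^{p(s-1)n},\qquad b\big((n,j),(n,j+1)\big)=I_n\,(\beta^n2^{-j-1})^{1-p}.$$

The quantity $b(x,y)|u(x)-u(y)|^{p-1}$ equals $J_n$ on the spine edge from $n$ to $n+1$. It equals $I_n$ on every edge of the $n$-th tooth. Hence

$$f_u(n,0)=J_{n-1}-J_n+I_n=0,\qquad f_u(n,j)=I_n-I_n=0\quad(j\ge1).$$

So $u$ is $p$-harmonic.

Let $g(n,0)=\beta^{p(s-1)n}$, and let $g=0$ off the spine. Then $(gu^p)(n,0)=\beta^{psn}$. For $0\le\psi\in C_c(X)$, write $\psi_n=\psi(n,0)$. Formula (7) becomes

$$Q(u\psi)=\sum_{n\in\mathbb Z}\beta^{psn}R_{1,\beta}(\psi_n,\psi_{n+1})+\sum_{n\in\mathbb Z}\sum_{j\ge0}I_n\beta^n2^{-j-1}R_{2,1}\big(\psi(n,j),\psi(n,j+1)\big).\tag{10}$$

### 4.3 The two norms

*Upper bound for $\|g\|_{\mathcal H,u}$.* Let $K$ be a finite set that meets the spine, and let $k$ be the largest integer with $(k,0)\in K$. Let $\psi\in C_c(X)$ satisfy $\psi\ge1_K$. Keep only the spine terms with $n\ge k$ in (10), and use (9):

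$$Q(u\psi)\ge\delta_\beta\sum_{n\ge k}\big(\beta^{psn}\psi_n^p-\beta^{ps(n+1)}\psi_{n+1}^p\big)=\delta_\beta\beta^{psk}\psi_k^p\ge\delta_\beta\beta^{psk}.$$

Thus $\operatorname{Cap}_u(K)\ge\delta_\beta\beta^{psk}$. On the other hand, $\sum_Kgu^p\le\beta^{psk}/(1-\beta^{-ps})$. Therefore, as $\beta\downarrow1$,

$$\|g\|_{\mathcal H,u}\le\frac1{\delta_\beta(1-\beta^{-ps})}=\frac{1+o(1)}{\kappa s\,(\beta-1)^p}.\tag{11}$$

In particular, by (2), both norms of $g$ are finite. They are positive because $g\ne0$.

*Lower bound for $\|g\|_{\mathcal H}$.* Let $\psi(n,j)=\beta^{-sn}$ for $1\le n\le N$ and $0\le j\le L$, and let $\psi=0$ elsewhere. Then $\sum_Xg\,(u\psi)^p=N$. The first sum in (10) equals

$$(N-1)R_{1,\beta}(1,\beta^{-s})+R_{1,\beta}(0,\beta^{-s})+R_{1,\beta}(1,0).$$

In the second sum only the terms with $j=L$ and $1\le n\le N$ are nonzero. For fixed $N$, their total is $O(2^{-L})$. Letting first $L\to\infty$ and then $N\to\infty$ gives

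$$1\le\|g\|_{\mathcal H}\,R_{1,\beta}(1,\beta^{-s}).$$

As $\beta\downarrow1$,

$$R_{1,\beta}(1,\beta^{-s})=|\beta^{1-s}-1|^p-(\beta-1)^{p-1}(\beta^{1-ps}-1)=(\beta-1)^p\big(\ell(s)+o(1)\big).$$

Combining this with (11) and (3), we obtain

$$\liminf_{\beta\downarrow1}\frac{\|g\|_{\mathcal H}}{\|g\|_{\mathcal H,u}}\ge\frac{\kappa s}{\ell(s)}=\Lambda_p.\qquad∎$$

## 5. Proof of Theorem 2

For $p=2$ we have $M(\theta)=\theta^2$ and $\Lambda_2=4$. For $p\ne2$, Lemma 3 applied at $\theta_*$ gives $\Lambda_p>\max\{\gamma(2),\gamma(p)\}$. The same lemma shows that only $s>1/\theta$ need be considered when bounding $M(\theta)$ from above.

### 5.1 The case $1<p<2$

*Lower bound.* The tangent to $\ell$ at $2$ gives $\ell(\theta)\ge2p(\theta-1)$. Since $M(\theta)\ge\ell(\theta)/\ell(1)$ and $\ell(1)=p-1$, we get $\Lambda_p\ge2p/(p-1)$.

*Upper bound.* The function $z\mapsto z^{p-1}$ is subadditive and concave, so

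$$pt^{p-1}\le\ell'(t)\le2p(t/2)^{p-1}\qquad(t\ge1).\tag{12}$$

For $s\ge1$, integration gives

$$\ell(s)\ge(p-1)+(s^p-1)\ge(p-1)s^p,\qquad\ell(2s)\le2p+4(s^p-1)\le4s^p.\tag{13}$$

For $0<s\le1$ we have $\ell(s)\ge p(p-1)s^2/2$, because $\ell''\ge p(p-1)$ on $(0,1)$. Young's inequality $|z|^p\le\frac p2z^2+1-\frac p2$ gives $\ell(2s)\le2ps^2$.

In both ranges $\ell(2s)/\ell(s)\le4/(p-1)$. Hence $\Lambda_p\le M(2)\le4/(p-1)$.

*The limit $p\downarrow1$.* Fix $\theta\in(1,2]$ and let $s>1/\theta$. Convexity and (12) give

$$\ell(\theta s)\le\ell(s)+(\theta-1)s\,\ell'(\theta s)\le\ell(s)+2p(\theta-1)s^p.$$

Also $\ell(s)\ge\ell(1/\theta)s^p$. This follows from the monotonicity of $\ell$ if $s\le1$, and from (13) and $\ell(1/\theta)\le\ell(1)=p-1$ if $s\ge1$. Thus

$$\Lambda_p\le\frac1{\theta-1}+\frac{2p}{\ell(1/\theta)}.$$

With $z=1-1/\theta$ we have $\ell(1/\theta)=z^p-z+(p-1)(1-z)$. Therefore

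$$\limsup_{p\downarrow1}(p-1)\Lambda_p\le\frac2{z\log z+1-z}.$$

Letting $\theta\downarrow1$ and using the lower bound gives $(p-1)\Lambda_p\to2$.

### 5.2 The case $p>2$

*Upper bound.* We claim that

$$t\ell'(t)\le(2p-2)\ell(t)\qquad(t>0).\tag{14}$$

On $[0,1]$ the function $\ell'$ is concave and vanishes at $0$, so $t\ell'(t)\le2\ell(t)$ there. For $t=1+z$ with $z>0$,

$$(2p-2)\ell(t)-t\ell'(t)=z\big[p(2p-3)-pz^{p-2}+(p-2)z^{p-1}\big]+(2p-1)(p-2).$$

The maximum of $pz^{p-2}-(p-2)z^{p-1}$ over $z>0$ is $(p/(p-1))^{p-1}$. This is at most $p$, because the weighted AM–GM inequality gives

$$p^{(p-2)/(p-1)}\le\frac{p(p-2)+1}{p-1}=p-1.$$

So the bracket is nonnegative, and (14) follows.

Integrating (14) from $s$ to $\theta s$ gives $M(\theta)\le\theta^{2p-2}$. Hence $\Lambda_p\le\gamma(2p-2)<e(2p-2)$.

*The limit $p\to\infty$.* Fix $s>2$. For $\theta>1$, write $\theta s-1=(s-1)\vartheta$ with $\vartheta>1$. Then

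$$\theta-1=\frac{(s-1)(\vartheta-1)}s,\qquad\ell(\theta s)\ge(s-1)^p\vartheta^p.$$

It follows that

$$\Lambda_p\ge\frac s{s-1}\,\gamma(p)\,\frac{(s-1)^p}{\ell(s)}.$$

As $p\to\infty$, the last factor tends to $1$ and $\gamma(p)/p\to e$. Letting $s\downarrow2$ gives $\liminf\Lambda_p/p\ge2e$, which matches the upper bound. ∎

## 6. Euclidean domains

Let $\Omega\subset\mathbb R^d$ be a domain and $V\in L^1_{\rm loc}(\Omega)$. Let $A$ be a measurable, symmetric, locally bounded and locally uniformly positive definite matrix function. Put $|\xi|_A^2=A\xi\cdot\xi$ and

$$Q(\varphi)=\int_\Omega\big(|\nabla\varphi|_A^p+V|\varphi|^p\big)\,dx,\qquad\varphi\in\mathcal T:=W^{1,p}(\Omega)\cap C_c(\Omega).$$

Let $0<u\in W^{1,p}_{\rm loc}(\Omega)\cap C(\Omega)$ be a supersolution. This means that the distribution

$$\nu=-\operatorname{div}(|\nabla u|_A^{p-2}A\nabla u)+Vu^{p-1}$$

is nonnegative, and hence a Radon measure. For $g\in L^1_{\rm loc}(\Omega)$, define $\operatorname{Cap}_u$, $\|g\|_{\mathcal H}$ and $\|g\|_{\mathcal H,u}$ as before, using $\mathcal T$, compact sets and Lebesgue measure. This includes the setting of [DP].

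**Theorem 7.** *Inequalities (1) and (2) hold in this setting. In every dimension there are $\Omega$, $A$, $V$, $g$ and a positive solution $u$ with*

$$0<\|g\|_{\mathcal H}=\Lambda_p\|g\|_{\mathcal H,u}<\infty.$$

*Proof.* For $a,h\in\mathbb R^d$, put

$$D_A(a,h)=|a+h|_A^p-|a|_A^p-p|a|_A^{p-2}Aa\cdot h.$$

By rotation invariance, $|\xi|_A^p=k\int_{S^{d-1}}|\omega\cdot A^{1/2}\xi|^p\,d\omega$ for some $k=k(p,d)>0$. Hence

$$D_A(a,h)=k\int_{S^{d-1}}D(\omega\cdot A^{1/2}a,\ \omega\cdot A^{1/2}h)\,d\omega.$$

So (6) holds with $D_A$ in place of $D$.

Let $0\le\psi\in\mathcal T$. Then $u\psi$ and $u\psi^p$ belong to $\mathcal T$, and

$$D_A(\psi\nabla u,u\nabla\psi)=|\nabla(u\psi)|_A^p-|\nabla u|_A^{p-2}A\nabla u\cdot\nabla(u\psi^p).$$

By mollification, the equation defining $\nu$ may be tested with elements of $\mathcal T$. Therefore

$$Q(u\psi)=\int_\Omega D_A(\psi\nabla u,u\nabla\psi)\,dx+\int_\Omega u\psi^p\,d\nu.\tag{15}$$

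Apply (15) to $T_\lambda(\psi)\in\mathcal T$, whose gradient is $T_\lambda'(\psi)\nabla\psi$ almost everywhere. Tonelli's theorem and (6) give

$$\int_0^\infty Q(uT_\lambda(\psi))\,d(\lambda^p)\le\Lambda_pQ(u\psi).$$

Now (1) and (2) follow as in Section 3.3.

For the example, let $s=s_*$. Take $\Omega=\mathbb R^d\setminus\{0\}$ and $S=S^{d-1}$ if $d\ge2$, and take $\Omega=(0,\infty)$ and $S=\{1\}$ if $d=1$. Set

$$A=|x|^{2(ps-d)/p}I,\qquad g=|x|^{ps-d-p},\qquad V=(ps-1)g,\qquad u=|x|.$$

Since $\operatorname{div}(|x|^{ps-d-1}x)=(ps-1)|x|^{ps-d-1}$, we have $\nu=0$. Dropping the angular derivative in (15) gives

$$Q(u\psi)\ge\int_S\int_0^\infty r^{ps-1}D(\psi,r\partial_r\psi)\,dr\,d\omega,\tag{16}$$

with equality for radial $\psi$.

For compact $K\subset\Omega$, let $\rho(\omega)=\max\{r:r\omega\in K\}$, with $\rho(\omega)=0$ if the ray misses $K$. A function $\psi\in\mathcal T$ is absolutely continuous on almost every ray. If $\psi\ge1_K$, apply (8) on each such ray that meets $K$, with $r_0=\rho(\omega)$ and $r_1$ large. By (16),

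$$\operatorname{Cap}_u(K)\ge\frac\kappa p\int_S\rho^{ps}\,d\omega\ge\kappa s\int_Kgu^p\,dx.$$

Thus $\|g\|_{\mathcal H,u}\le1/(\kappa s)$.

Next take $\psi=r^{-s}\chi_N(\log r)$, where $\chi_N(y)=(1-\operatorname{dist}(y,[0,N]))_+$. Then

$$Q(u\psi)=|S|\int_{\mathbb R}D(\chi_N,\chi_N'-s\chi_N)\,dy=|S|\big(N\ell(s)+O(1)\big),\qquad\int_\Omega g\,(u\psi)^p\,dx\ge|S|N.$$

Letting $N\to\infty$ and using (3),

$$\|g\|_{\mathcal H}\ge\frac1{\ell(s)}=\frac{\Lambda_p}{\kappa s}\ge\Lambda_p\|g\|_{\mathcal H,u}.$$

By (2), equality holds. ∎

## 7. Other exponents

We return to graphs. Let $u$ be a positive supersolution, let $0<q<\infty$, and let $\mu=m|g|u^q$. Denote by $C_q(g)$ the least constant in

$$\Big(\sum_Xm|g||\varphi|^q\Big)^{p/q}\le C_q(g)\,Q(\varphi),\qquad\varphi\in C_c(X).$$

The following criteria are modelled on those of Maz'ya [M] and Maz'ya–Netrusov [MN] for the Euclidean $p$-Laplacian.

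**Corollary 8.**

(a) *Let $q\ge p$, and let $B$ be the least constant such that $\mu(K)^{p/q}\le B\operatorname{Cap}_u(K)$ for all finite $K$. Then $B\le C_q(g)\le\Lambda_pB$.*

(b) *Let $q<p$. Put $\nu_j=\inf\{\operatorname{Cap}_u(K):K\text{ finite},\ \mu(K)\ge2^j\}$, with $\inf\emptyset=\infty$, and*

$$B=\Big(\sum_{j\in\mathbb Z}\big(2^{jp/q}/\nu_j\big)^{q/(p-q)}\Big)^{(p-q)/q}.$$

*Then $2^{-p/q}B\le C_q(g)\le2^{p/q}\Lambda_pB$.*

*Proof.* Write $\psi=|\varphi|/u$.

(a) The lower bound follows by testing with $\varphi\ge u1_K$. Minkowski's inequality in $\ell^{q/p}(\mu)$, applied to $\psi^p=\int_0^\infty1_{\{\psi\ge\lambda\}}\,d(\lambda^p)$, gives

$$\|\psi\|_{\ell^q(\mu)}^p\le\int_0^\infty\mu(\{\psi\ge\lambda\})^{p/q}\,d(\lambda^p).$$

The upper bound now follows from (1).

(b) For the upper bound, assume $B<\infty$. Put

$$t_j=\sup\{\lambda>0:\mu(\{\psi\ge\lambda\})\ge2^j\},\qquad a_j=t_j^p-t_{j+1}^p,$$

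with $\sup\emptyset=0$. For $t_{j+1}<\lambda<t_j$ we have $2^j\le\mu(\{\psi\ge\lambda\})<2^{j+1}$. Summing over the indices with $a_j>0$, inequality (1) gives $\sum_j\nu_ja_j\le\Lambda_pQ(\varphi)$. By subadditivity of $z\mapsto z^{q/p}$ and Hölder's inequality,

$$\|\psi\|_{\ell^q(\mu)}^q\le\sum_j2^{j+1}(t_j^q-t_{j+1}^q)\le2\sum_j2^ja_j^{q/p}\le2\Big(B\sum_j\nu_ja_j\Big)^{q/p}.$$

This proves the upper bound.

For the lower bound, take a finite nonempty set $J$ of indices with $\nu_j<\infty$. If there is none, then $B=0$. For $j\in J$, choose a number $\nu_j'>\nu_j$, a finite set $K_j$ with $\mu(K_j)\ge2^j$, and $\varphi_j\in C_c(X)$ with $\varphi_j\ge u1_{K_j}$ and $Q(\varphi_j)\le\nu_j'$. Set

$$w_j=(2^j/\nu_j')^{p/(p-q)},\qquad\varphi=\Big(\sum_{j\in J}w_j\varphi_j^p\Big)^{1/p},\qquad\Sigma=\sum_{j\in J}w_j\nu_j'=\sum_{j\in J}2^jw_j^{q/p}.$$

The reverse triangle inequality in $\ell^p(J)$, applied on each edge, gives

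$$Q(\varphi)\le\sum_{j\in J}w_jQ(\varphi_j)\le\Sigma.$$

The potential terms on the two sides of the first inequality are equal, so the sign of $c$ plays no role. This is the usual hidden convexity argument; see [BF].

The decreasing rearrangement of $\varphi/u$ with respect to $\mu$ is at least $w_j^{1/p}$ on $(2^{j-1},2^j)$. Hence $\|\varphi/u\|^q_{\ell^q(\mu)}\ge\Sigma/2$, and

$$C_q(g)\ge2^{-p/q}\Sigma^{(p-q)/q}.$$

Let $\nu_j'\downarrow\nu_j$ and take the supremum over $J$. ∎

We do not claim that the constants in Corollary 8 are optimal when $q\ne p$.

## References

[AH] W. Allegretto and Y. X. Huang, *A Picone's identity for the $p$-Laplacian and applications*, Nonlinear Anal. 32 (1998).

[BF] L. Brasco and G. Franzina, *Convexity properties of Dirichlet integrals and Picone-type inequalities*, Kodai Math. J. 37 (2014).

[CC] R. Chill and B. Claus, *Sobolev inequalities for nonlinear Dirichlet forms*, arXiv:2601.12192.

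[DKP] U. Das, M. Keller and Y. Pinchover, *The space of Hardy-weights for quasilinear operators on discrete graphs*, arXiv:2407.02116.

[DP] U. Das and Y. Pinchover, *The space of Hardy-weights for quasilinear equations: Maz'ya-type characterization and sufficient conditions for existence of minimizers*, arXiv:2202.12324.

[F] F. Fischer, *A non-local quasi-linear ground state representation and criticality theory*, Calc. Var. Partial Differential Equations 62 (2023).

[FS] R. L. Frank and R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008).

[FU] M. Fukushima and T. Uemura, *Capacitary bounds of measures and ultracontractivity of time changed processes*, J. Math. Pures Appl. 82 (2003).

[H] Y. Hou, *Finsler $p$-Laplace equation with a potential: Maz'ya-type characterization and attainments of the Hardy constant*, arXiv:2405.18159.

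[HMW] B. Hua, F. Münch and T. Wang, *Cheeger type inequalities associated with isocapacitary constants on graphs*, arXiv:2406.12583.

[HW] B. Hua and L. Wang, *Isocapacitary constants associated with $p$-Laplacian on graphs*, arXiv:2511.04039.

[M] V. Maz'ya, *Sobolev Spaces with Applications to Elliptic Partial Differential Equations*, 2nd ed., Springer, 2011.

[MN] V. Maz'ya and Yu. Netrusov, *Some counterexamples for the theory of Sobolev spaces on bad domains*, Potential Anal. 4 (1995).

[MWW] G. L. Miller, N. J. Walkington and A. L. Wang, *Hardy–Muckenhoupt bounds for Laplacian eigenvalues*, arXiv:1812.02841.

[WW] L. Wang and T. Wang, *Isocapacitary constants for the $p$-Laplacian on compact manifolds*, arXiv:2512.24725.
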